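\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{{\itshape Deriving Deutsch's consistency condition for quantum time machines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several inequivalent rules have been proposed for quantum systems that travel on closed timelike curves. Ralph and Downes compared two of them and argued in favour of Deutsch's, which matches density operators around the curve and does not disturb the past of the time machine. Here we prove a converse that applies to arbitrary rules in finite dimensions. If a model respects ordinary quantum mechanics outside the curve, does not depend on where the curve is cut, and leaves the unused half of a Bell pair maximally mixed, then it obeys Deutsch's consistency condition. The time traveller is not assumed to have a state. For noisy loops the conclusion survives a small influence on the past, with an error bound independent of dimension. When the consistency condition has several solutions, both the maximum entropy rule and the equivalent circuit can depend on the cut. We give a rule that does not, and show that it is a limit of path integrals that wind many times around the curve.
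\end{abstract}

\maketitle

\section{Introduction}

General relativity does not forbid a system from meeting its earlier self. Space-times containing closed timelike curves (CTCs) have long been known \cite{godel}, and a traversable wormhole might in principle be turned into a time machine \cite{mty}. Quantum mechanics describes evolution from one moment to the next and says nothing about such a meeting. A new rule has to be supplied, and with no experiment to guide us it must be judged by its consistency with the rest of physics.

Two rules have received most attention. Deutsch \cite{deutsch} asked that the density operator entering the time machine equal the one that emerged from it. The path integral approach \cite{politzer,hartle} matches the individual histories and then renormalises, which is equivalent to postselected teleportation \cite{lloyd}. Ralph and Downes \cite{rd} compared the two by letting Alice keep one qubit of a Bell pair while Bob takes the other to a time machine. In the path integral approach Bob can alter the statistics that Alice recorded long before. In Deutsch's approach he cannot. They also appealed to the equivalent circuit \cite{rm}, which unrolls the CTC into a chain of identical interactions, and concluded that Deutsch's is the more consistent model.

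A comparison of two models leaves open whether a third would do better, and later work has made this question more pressing. Allen \cite{allen} constructed whole families of new models and called for criteria to decide between them. He also showed that the equivalent circuit need not converge. Brun and Wilde \cite{bw} restored convergence by averaging, and Dong, Chen and Zhou \cite{dong} showed that the equivalent circuit does not always select the solution of maximum entropy. Wallman and Bartlett \cite{wb} questioned Deutsch's treatment of the density operator as a real state of affairs. Closest to the present work, Pinzani, Gogioso and Coecke \cite{pgc} placed both standard models in a single axiomatic framework, obtained by weakening the axioms for a categorical trace \cite{jsv}, and found that Deutsch's model respects causality there while the postselected model does not. These studies begin with a model and establish its properties. We know of no earlier result that begins with the properties and derives Deutsch's model.

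In this paper we give such a derivation. In the following section we define a general model, introduce three postulates and state the main result, which characterises every model that obeys them. Section \ref{proof} contains the proof, first for noisy loops, where we also obtain an error bound, and then in general. In section \ref{examples} we look at the choice between multiple solutions and at the fate of entanglement. We conclude with the limitations of the result and some open questions.

\section{Models of Time Travel}

\subsection{Circuits and models}

All Hilbert spaces will be finite dimensional. A system $C$, the traveller, emerges from the past mouth of a wormhole, interacts through a unitary $U$ with a system $B$, and enters the future mouth. We include in $B$ every ancilla, environment and distant observer, so that its initial state $|\psi\rangle$ is pure. The circuit defines an isometry $V:C\to B\otimes C$ and a {\it loop channel} $\Phi$,
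\begin{equation}
V|v\rangle=U|\psi\rangle|v\rangle,\qquad \Phi(\rho)=\Tr_B[V\rho V^\dagger].
\label{V}
\end{equation}
Every isometry of this type comes from some circuit. We call $V$ a dilation of $\Phi$. Any two dilations of a channel are obtained from a common minimal one by isometries on $B$ \cite{watrous}. We omit identity factors, and for an operator $X$ on $B$ we call $V^\dagger XV$ its {\it pull-back} to $C$. A star denotes the Heisenberg picture adjoint of a channel.

By a {\it model} we mean any rule that assigns to every circuit an output density operator $T$ on $B$. We do not assume that the rule is linear or continuous, or that it assigns a state to $C$. We do require an answer for every circuit, in contrast to approaches that admit only certain interactions \cite{agb,carney}.

Deutsch's prescription is
\begin{equation}
T=\Tr_C[V\tau V^\dagger],\qquad \Phi(\tau)=\tau,
\label{D}
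\end{equation}
with $\tau$ a density operator. Solutions always exist, since the average
\begin{equation}
\mathcal P=\lim_{r\to\infty}\frac1r\sum_{j=0}^{r-1}\Phi^j
\label{P}
\end{equation}
is a channel that projects onto the fixed points of $\Phi$ \cite{deutsch,bnpv}. The path integral instead gives the normalised version of the vector $\sum_v\langle v|V|v\rangle$ in $B$, provided that this vector is not zero.

\subsection{Three postulates}

The first postulate says that systems off the curve behave normally.

\medskip\noindent
(P1) {\it The output depends on the circuit only through $V$, and $T(WV)=W\,T(V)\,W^\dagger$ for every isometry $W$ on $B$.}
\medskip

\noindent
The first clause says that it does not matter what $U$ would have done to an input that was never supplied. For example, a gate whose control qubit is switched off may be deleted. The second says that processing the output has its usual effect. The models of Deutsch and the path integral, and Allen's transition probability model, all have these properties.

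The second postulate says that a closed curve has no preferred starting point. Suppose that the traveller meets two devices in turn, each with its own ancillas, described by isometries $V_1:C\to B_1\otimes D$ and $V_2:D\to B_2\otimes C$. The spaces $C$ and $D$ may differ, since the traveller can pick up or drop subsystems on the way. Depending on where we cut the curve, the circuit is $V_2V_1$ or $V_1V_2$.

\medskip\noindent
(P2) {\it The output of each device, considered on its own, is independent of the cut:}
\begin{equation}
\Tr_{B_2}T(V_2V_1)=\Tr_{B_2}T(V_1V_2).
\label{P2}
\end{equation}

\noindent
Exchanging the labels gives the same statement for $B_2$. Nothing is required of the correlations between $B_1$ and $B_2$. This is a form of the sliding axiom of Refs.~\cite{jsv,pgc}. The path integral satisfies it wherever it is defined, by cyclicity of the trace.

The third postulate is the test used by Ralph and Downes. Alice and Bob share $|\beta\rangle=(|00\rangle+|11\rangle)/\sqrt2$ on qubits $A$ and $A'$. Bob applies any unitary he likes to $A'$, his ancillas and the traveller, while $A$ takes no part. Let $\rho_A$ be Alice's share of the output and define
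\begin{equation}
\delta=\sup\,\|\rho_A-I/2\|_1,
\end{equation}
where the supremum is over all such circuits. Alice could have measured her qubit before the time machine existed, so $\delta$, which lies between $0$ and $1$, measures Bob's influence on the past.

\medskip\noindent
(P3) {\it Bob has no influence on Alice: $\delta=0$.}
\medskip

We can now state the main result.

\medskip\noindent
{\bf Result 1.} {\it A model satisfies P1--P3 if and only if a density operator $\tau_\Phi$ can be assigned to every loop channel $\Phi$ in such a way that
\begin{equation}
T(V)=\Tr_C[V\tau_\Phi V^\dagger]
\label{main1}
\end{equation}
for every dilation $V$ of $\Phi$, and
\begin{equation}
\tau_{\Lambda\Gamma}=\Lambda(\tau_{\Gamma\Lambda})
\label{main2}
\end{equation}
for all channels $\Lambda:C\to D$ and $\Gamma:D\to C$. In particular, the output of every circuit is given by a solution of Deutsch's equations, Eq.~\ref{D}.}
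\medskip

The last sentence follows by taking $\Lambda=\Phi$ and $\Gamma=\mathrm{id}$, a step familiar from the theory of fixed point operators \cite{sp}. We will see in section \ref{choice} that assignments obeying Eq.~\ref{main2} exist, so the postulates are consistent.

One direction of Result 1 is quick. Assume Eqs.~\ref{main1} and \ref{main2}. Then P1 holds because $V$ and $WV$ have the same loop channel. P3 holds because Eq.~\ref{main1} is ordinary evolution from a product state. For P2, let $V_1$ and $V_2$ be dilations of $\Lambda$ and $\Gamma$. The two sides of Eq.~\ref{P2} are the outputs of $V_1$ acting on $\tau_{\Gamma\Lambda}$ and on $\Gamma(\tau_{\Lambda\Gamma})$, and these states are equal. The work lies in the other direction, where we must show that the traveller has a state at all.

\section{Causality and Consistency}
\label{proof}

\subsection{The reach of the Bell test}

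P3 concerns a very special class of circuits, but together with P1 it constrains all of them. Let $V$ be any circuit, and $X$ an observable on $B$ whose mean in ordinary quantum mechanics would vanish whatever the state of the traveller. We claim that P1 implies
\begin{equation}
|\Tr[XT(V)]|\le\delta\,\|X\|\quad\text{whenever}\quad V^\dagger XV=0.
\label{bell}
\end{equation}

To see this, scale $X$ so that $\|X\|=1$, and append two qubits to the output using the isometry
\begin{equation}
W=\frac1{\sqrt2}\sum_{j=0,1}|j\rangle_A|j\rangle_{A'}\sqrt{I+(-1)^jX}.
\end{equation}
By P1, the state of $A$ in $T(WV)$ is
\begin{equation}
\rho_A=\tfrac12\big(I+\Tr[XT(V)]\,\sigma_z\big).
\label{rhoA}
\end{equation}
Because $V^\dagger XV=0$, both of the maps $J_j=\sqrt{I+(-1)^jX}\,V$ are isometries. Hence there are unitaries $U_j$ on $B\otimes C$ with $U_j|\psi\rangle|v\rangle=J_j|v\rangle$ for all $|v\rangle$. Now let Alice and Bob share $|\beta\rangle$, and let Bob apply $U_j$ controlled on the value $j$ of $A'$. This is a Bell test, and its isometry is exactly $WV$. Eq.~\ref{rhoA} therefore describes Alice's state in a Bell test, which proves Eq.~\ref{bell}. The rewriting is a simple instance of the localisation theorem of Eggeling, Schlingemann and Werner \cite{esw}.

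\subsection{Noisy loops}

The way in which consistency arises is easiest to see when the traveller is sometimes lost to the environment and replaced. In this case we can also allow a non-zero influence on the past.

\medskip\noindent
{\bf Result 2.} {\it Let a model satisfy P1 and P2, and let $V$ have a loop channel of the form
\begin{equation}
\Phi(\rho)=(1-\eta)\Phi_0(\rho)+\eta\,\omega\,\Tr\rho,
\label{noisy}
\end{equation}
with $\Phi_0$ a channel, $\omega$ a state and $0<\eta\le1$. Then $\Phi$ has a unique fixed state $\tau$, and}
\begin{equation}
\big\|T(V)-\Tr_C[V\tau V^\dagger]\big\|_1\le 13\,\delta/\eta^2.
\label{robust}
\end{equation}

Uniqueness holds because $\Phi$ shrinks the trace norm of every traceless Hermitian operator by a factor of at least $1-\eta$. To prove the bound we divide the loss between two taps, and use each tap to observe the state arriving at it.

Put $q=1-\sqrt{1-\eta}\ge\eta/2$, and let $D$ be $C$ with one extra level $|e\rangle$ that signifies loss. A tap is the isometry
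\begin{equation}
|v\rangle\mapsto\sqrt{1-q}\,|\emptyset\rangle|v\rangle+\sqrt q\,|v\rangle|e\rangle,
\end{equation}
where the first factor belongs to the environment and $|\emptyset\rangle$ is orthogonal to all the captured states. Let $N_1:C\to D$ and $N_2:D\to D$ be the channels of two successive taps. Let $\Xi:D\to C$ check for loss, preparing $\omega$ if it has occurred and applying $\Phi_0$ otherwise. Then $\Phi=\Xi N_2N_1$. By P1 the left side of Eq.~\ref{robust} is the same for all dilations of $\Phi$, so we may take $V$ to be the two taps followed by a dilation of $\Xi$.

For an observable $Z$ on the input of tap $j$, let $Z_j$ be the observable on its environment that equals $Z/q$ on the captured system and vanishes on $|\emptyset\rangle$. It has norm $\|Z\|/q$ and pulls back through the tap to $Z$. Define Hermitian operators $\rho_1$ and $\rho_2$ by
\begin{equation}
\Tr[Z\rho_j]=\Tr[Z_jT(V)].
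\end{equation}
By P2 we obtain the same $\rho_1$ and $\rho_2$ if the cut is moved to lie between the taps.

With the original cut, $Z_2-(N_1^*Z)_1$ has zero pull-back. With the new cut, $Z_1-(N_2^*\Xi^*Z)_2$ has zero pull-back. Applying Eq.~\ref{bell} and maximising over $\|Z\|\le1$ gives
\begin{equation}
\|\rho_2-N_1\rho_1\|_1\le\frac{2\delta}q,\qquad
\|\rho_1-\Xi N_2\rho_2\|_1\le\frac{2\delta}q.
\end{equation}
Channels do not increase the trace norm, so $\|\rho_1-\Phi\rho_1\|_1\le4\delta/q$. Thus each cut supplies half of the consistency condition.

Let $\kappa=\Tr\rho_1$. The observable $I_1-I$ has zero pull-back and norm at most $1/q$, so $|\kappa-1|\le\delta/q$. The operator $\Delta=\rho_1-\kappa\tau$ is traceless, so
\begin{equation}
\eta\|\Delta\|_1\le\|\Delta-\Phi\Delta\|_1\le4\delta/q.
\end{equation}
Finally, for any observable $X$ on $B$ the pull-back of $X-(V^\dagger XV)_1$ is zero, which gives
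\begin{equation}
\big\|T(V)-\Tr_C[V\rho_1V^\dagger]\big\|_1\le\delta(1+1/q).
\end{equation}
Adding the three errors, the left side of Eq.~\ref{robust} is at most $\delta\,[1+2/q+4/(q\eta)]\le13\delta/\eta^2$, as claimed.

For $\delta=0$ this establishes Deutsch's condition on a dense set of channels. We cannot reach the rest by taking limits. Continuity was not assumed, and Deutsch's model is known to be discontinuous \cite{dfi}. The remaining channels include the familiar noiseless circuits, whose output may reveal very little about the traveller, and they need a different argument.

\subsection{Postponed interactions}

From now until the end of this section we assume P1--P3. For a channel $\Lambda$ with dilation $V$, let $S(\Lambda)$ be the space of all pull-backs $V^\dagger XV$ (the non-commutative graph of Ref.~\cite{dsw}). Let $E(\Lambda)$ be the subset with $0\le X\le I$. Neither depends on the dilation. The set $E(\Lambda)$ spans $S(\Lambda)$, and contains $I-Y$ whenever it contains $Y$. Composing dilations shows that
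\begin{equation}
E(\Lambda)\subseteq E(\Gamma\Lambda),\qquad \Lambda^*E(\Gamma)\subseteq E(\Gamma\Lambda),
\label{incl}
\end{equation}
and likewise for $S$.

Applying Eq.~\ref{bell} to Hermitian and anti-Hermitian parts, we see that
\begin{equation}
f_\Phi(V^\dagger XV)=\Tr[XT(V)]
\label{f}
\end{equation}
defines a linear functional on $S(\Phi)$. By P1 it depends only on $\Phi$. It is non-negative on $E(\Phi)$, and $f_\Phi(I)=1$. An observable on $B_1$ that pulls back through $V_1$ to $Y$ pulls back through $V_1V_2$ to $\Gamma^*Y$, so P2 becomes
\begin{equation}
f_{\Gamma\Lambda}(Y)=f_{\Lambda\Gamma}(\Gamma^*Y),\qquad Y\in S(\Lambda).
\label{slide}
\end{equation}

The functional $f_\Phi$ describes only what a single interaction reveals. To learn more we build a larger loop, in which interactions are postponed and later carried out in a batch. The moves that we use to compare such loops are analogues of the state splittings of symbolic dynamics \cite{williams}.

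Fix $\Lambda:C\to D$ and $\Gamma:D\to C$, and put $\Phi=\Gamma\Lambda$. For an integer $t$, let $H_t$ be $C$ if $t$ is even and $D$ if $t$ is odd. For $s\le t$ let $\Theta_{s,t}:H_s\to H_t$ consist of $t-s$ alternating applications of $\Lambda$ and $\Gamma$. Thus
\begin{equation}
\Theta_{t,u}\Theta_{s,t}=\Theta_{s,u},\qquad \Theta_{s+2,t+2}=\Theta_{s,t},
\end{equation}
and $\Theta_{0,2}=\Phi$. We give the traveller a counter $h\in\{0,\dots,m\}$, where $m=2n$ and $n\ge1$. On each pass a fair coin decides between the two {\it moves} $h\to h'=0$ and $h\to h'=\min(h+1,m)$.

A {\it schedule} is an integer function $a$ with $a(h)\le a(h')+2$ for every move. It records how far along the sequence of interactions the traveller is when the counter reads $h$. On the space $\bigoplus_hH_{a(h)}$, write $[h,Y]$ for the operator that equals $Y$ on summand $h$ and vanishes elsewhere. All the channels that we define on such spaces begin by measuring $h$, so it is enough to give their action on these operators. The loop channel of the schedule is
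\begin{equation}
L_a[h,\rho]=\frac12\sum_{h'}\big[h',\Theta_{a(h),\,a(h')+2}\,\rho\big],
\end{equation}
where the sum is over the two moves from $h$.

The environment of $L_a$ learns which move took place, and receives the environment of the corresponding $\Theta$. Considering the move $m\to0$, we find that $\frac12[m,Y]\in E(L_a)$ whenever $Y\in E(\Theta_{a(m),a(0)+2})$. We can therefore define
\begin{equation}
g_a(Y)=2^mf_{L_a}([m,Y]),\quad Y\in S(\Theta_{a(m),a(0)+2}),
\end{equation}
and $g_a$ is non-negative on $E(\Theta_{a(m),a(0)+2})$.

Write $a\preceq b$ if $a(h)\le b(h)\le a(h')+2$ for every move $h\to h'$. In this case $a$ and $b$ are both schedules, and they describe the same loop cut in different places. Indeed, the channels
\begin{align}
G[h,\rho]&=\big[h,\Theta_{a(h),b(h)}\,\rho\big],\nonumber\\
Q[h,\rho]&=\frac12\sum_{h'}\big[h',\Theta_{b(h),\,a(h')+2}\,\rho\big]
\end{align}
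satisfy $QG=L_a$ and $GQ=L_b$. For $Y\in S(\Theta_{b(m),a(0)+2})$ we have $[m,Y]\in S(Q)$, so Eq.~\ref{slide} gives
\begin{equation}
g_b(Y)=g_a\big(\Theta^*_{a(m),b(m)}Y\big).
\label{resched}
\end{equation}

Now fix the schedule $a(h)=-2\lfloor h/2\rfloor$. Its loop channel involves only powers of $\Phi$, so $g_a$ depends only on $\Phi$ and $n$. We denote it by $g^{(n)}_\Phi$. It is defined on $S(\Phi^{n+1})$, and so describes $n+1$ consecutive interactions. We need two facts about it.

{\it (i) It is carried around the loop by the dynamics.} The schedule $a+1$ gives the same construction for the channel $\Lambda\Gamma$, so $g_{a+1}=g^{(n)}_{\Lambda\Gamma}$. Let $c(h)=-h$. Since $h'\le h+1$ for every move,
\begin{equation}
c\preceq a,\qquad c\preceq c+1,\qquad c+1\preceq a+1.
\end{equation}
Also $a(m)=c(m)=-m$ and $a(0)=c(0)=0$. Take $Y$ in $S((\Lambda\Gamma)^n)=S(\Theta_{1-m,1})$. By Eq.~\ref{incl}, $Y$ lies in $S(\Theta_{1-m,2})$ and $S(\Theta_{1-m,3})$, and $\Lambda^*Y$ lies in $S(\Theta_{-m,2})$. Three applications of Eq.~\ref{resched} then give
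\begin{equation}
g_{a+1}(Y)=g_{c+1}(Y)=g_c(\Lambda^*Y)=g_a(\Lambda^*Y).
\end{equation}
In other words,
\begin{equation}
g^{(n)}_{\Lambda\Gamma}(Y)=g^{(n)}_{\Gamma\Lambda}(\Lambda^*Y),\qquad Y\in S((\Lambda\Gamma)^n).
\label{cov}
\end{equation}
The special case $\Lambda=\Phi$, $\Gamma=\mathrm{id}$ shows that $g^{(n)}_\Phi(\Phi^*Y)=g^{(n)}_\Phi(Y)$ for $Y\in S(\Phi^n)$.

{\it (ii) It agrees with $f_\Phi$ on $S(\Phi)$.} We first remove the postponement one step at a time, using the schedules $a_k(h)=\max(a(h),-2k)$. These run from $a_n=a$ to $a_0=0$. We have $a_k\preceq a_{k-1}$, because $a_k\le a_{k-1}$ and
\begin{equation}
a_{k-1}(h)\le\max\big(a(h')+2,\,2-2k\big)=a_k(h')+2.
\end{equation}
Eq.~\ref{resched} gives $g_{a_{k-1}}(Y)=g_{a_k}(\Phi^*Y)$ for $Y\in S(\Phi^k)$. Hence, for $Y\in S(\Phi)$,
\begin{equation}
g_{a_0}(Y)=g^{(n)}_\Phi(\Phi^{*n}Y)=g^{(n)}_\Phi(Y),
\label{undo}
\end{equation}
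where the second equality uses the invariance found in (i).

It remains to remove the counter. Let $M_j$ be the channel that applies $\Phi$ once while independently updating a counter capped at $j$. Then $M_m=L_{a_0}$ and $M_0=\Phi$. For $j\ge1$ define channels from cap $j$ to cap $j-1$, and back again, by
\begin{align}
G'[h,\rho]&=[\min(h,j-1),\Phi\rho],\nonumber\\
Q'[h,\rho]&=\tfrac12[0,\rho]+\tfrac12[h+1,\rho].
\end{align}
Then $Q'G'=M_j$ and $G'Q'=M_{j-1}$. For $Y\in S(\Phi)$ we have $[j,Y]\in S(G')$, so Eq.~\ref{slide} gives
\begin{equation}
f_{M_j}([j,Y])=\tfrac12f_{M_{j-1}}([j-1,Y]).
\end{equation}
Iterating $m$ times yields $g_{a_0}(Y)=f_\Phi(Y)$. With Eq.~\ref{undo} this proves (ii).

\subsection{The state of the traveller}

By (ii), $g^{(n)}_\Phi(I)=1$. Since $E(\Phi^{n+1})$ is closed under $Y\mapsto I-Y$, it follows that $g^{(n)}_\Phi$ takes values between $0$ and $1$ on this set. Let $S_\infty(\Phi)$ be the union of the increasing spaces $S(\Phi^k)$. Each $Y\in S_\infty(\Phi)$ is a linear combination of elements of some $E(\Phi^k)$, so the sequence $g^{(n)}_\Phi(Y)$ is defined for large $n$ and is bounded.

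Choose once and for all a generalised limit, that is, a positive linear functional on bounded sequences that extends the ordinary limit. Let $F_\Phi(Y)$ be the generalised limit of $g^{(n)}_\Phi(Y)$. The linear functional $F_\Phi$ on $S_\infty(\Phi)$ extends $f_\Phi$, is non-negative on every $E(\Phi^k)$, and by Eq.~\ref{cov} satisfies
\begin{equation}
F_{\Lambda\Gamma}(Y)=F_{\Gamma\Lambda}(\Lambda^*Y),\qquad F_\Phi(\Phi^*Y)=F_\Phi(Y).
\label{F}
\end{equation}

We do not yet know that $F_\Phi$ comes from a density operator, since a positive operator need not be the pull-back of a positive one. The law of large numbers closes this gap. Let $Y\in S_\infty(\Phi)$ be Hermitian, with largest eigenvalue $\mu$. We will show that
\begin{equation}
F_\Phi(Y)\le\mu.
\label{pos}
\end{equation}

Write $Y=V^\dagger XV$, where $V$ is a dilation of some $\Phi^k$ and $X$ is Hermitian. Consider an ordinary experiment, with no time travel, in which $V$ is applied $r$ times in succession and $X$ is measured on each fresh output. A list of results $w=(x_1,\dots,x_r)$, with mean $\bar x(w)$, corresponds to a measurement operator $O_w\in E(\Phi^{kr})$ on the initial system. We have $\sum_wO_w=I$ and
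\begin{equation}
\sum_w\bar x(w)\,O_w=\frac1r\sum_{j=0}^{r-1}(\Phi^*)^{jk}\,Y.
\end{equation}
Apply $F_\Phi$ to this equation. By invariance the right side gives $F_\Phi(Y)$. The numbers $F_\Phi(O_w)$ are non-negative and sum to one, so
\begin{align}
F_\Phi(Y)&\le\mu+F_\Phi(R_r),\nonumber\\
R_r&=\sum_w\max\big(\bar x(w)-\mu,\,0\big)\,O_w.
\end{align}

Now run the experiment on any initial state $\rho$. The mean $\mu_j$ of $x_j$, conditioned on the earlier results, is the expectation value of $Y$ in some density operator, so $\mu_j\le\mu$. The differences $x_j-\mu_j$ have zero mean, are uncorrelated, and have variance at most $\|X\|^2$. Therefore
\begin{equation}
\Tr[\rho R_r]\le\Big\langle\,\Big|\frac1r\sum_j(x_j-\mu_j)\Big|\,\Big\rangle\le\frac{\|X\|}{\sqrt r}.
\end{equation}
As $R_r$ is positive and $\rho$ is arbitrary, $\|R_r\|\to0$. All the $R_r$ lie in the finite dimensional space $S_\infty(\Phi)$, on which $F_\Phi$ is continuous. Hence $F_\Phi(R_r)\to0$, proving Eq.~\ref{pos}.

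The largest eigenvalue is a sublinear function, so by the Hahn--Banach theorem $F_\Phi$ extends to all Hermitian operators with Eq.~\ref{pos} intact. The extension is positive and normalised, and so is given by a density operator $\rho$. By Eq.~\ref{F}, each $\Phi^j(\rho)$ also represents $F_\Phi$ on $S_\infty(\Phi)$, and therefore so does the fixed state $\mathcal P(\rho)$. We conclude that the set $\mathcal K_\Phi$ of fixed states $\tau$ of $\Phi$ satisfying
\begin{equation}
\Tr[\tau Y]=F_\Phi(Y)\quad\text{for all }Y\in S_\infty(\Phi)
\end{equation}
is not empty. It is also compact and convex. By Eq.~\ref{f}, each of its members reproduces the output $T(V)$.

Finally we must choose one member in a way that respects Eq.~\ref{main2}. The channel $\Lambda$ takes fixed states of $\Gamma\Lambda$ to fixed states of $\Lambda\Gamma$. By Eq.~\ref{F} it takes $\mathcal K_{\Gamma\Lambda}$ into $\mathcal K_{\Lambda\Gamma}$. By symmetry $\Gamma$ maps in the opposite direction, and on fixed states the two maps are inverse to each other. So $\Lambda$ is an affine bijection between the two sets. Let $\tau_\Phi$ be the centroid of $\mathcal K_\Phi$, meaning its centre of mass for the uniform measure in its affine hull. Affine bijections preserve centroids, so Eq.~\ref{main2} holds. This completes the proof of Result 1.

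\section{Causal Time Machines}
\label{examples}

\subsection{Choosing between solutions}
\label{choice}

When Eq.~\ref{D} has a unique solution, Result 1 fixes the output completely. Otherwise a choice is needed. Deutsch proposed the solution of maximum entropy. The equivalent circuit iterates $\Phi$ on the maximally mixed state, and after averaging selects $\mathcal P(I/\dim C)$. Both rules satisfy P1 and P3, but neither satisfies P2.

Consider a three-level traveller and two devices, each of which measures the level and then prepares a new one. The first, $\Lambda$, sends $0$ to $0$, and sends both $1$ and $2$ to $1$. The second, $\Gamma$, sends both $0$ and $2$ to $0$, and sends $1$ to an equal mixture of $1$ and $2$. We ask for the probability that the first device finds level $0$.

If the cut is just before $\Lambda$, the loop channel $\Gamma\Lambda$ preserves $I/3$. Both rules select this state and predict $1/3$. If the cut is just before $\Gamma$, the loop channel $\Lambda\Gamma$ fixes levels $0$ and $1$ and sends $2$ to $0$. Its fixed states are $\mathrm{diag}(p,1-p,0)$, and the probability we want is $p$. Maximum entropy now predicts $1/2$ and the equivalent circuit predicts $2/3$. That the two rules can disagree with each other was shown in Ref.~\cite{dong}. Here each also disagrees with itself when the cut is moved.

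The last step of our proof suggests a remedy. Take $\tau_\Phi$ to be the centroid of the set of {\it all} fixed states of $\Phi$. Since $\Lambda$ is an affine bijection from the fixed states of $\Gamma\Lambda$ to those of $\Lambda\Gamma$, this choice obeys Eq.~\ref{main2}. The resulting {\it centroid model} therefore satisfies all three postulates. In the example it predicts $1/2$ for both cuts.

The centroid has a simple form. By the structure theorem for fixed points \cite{ki,bnpv} there is a decomposition
\begin{equation}
C=C_0\oplus\bigoplus_{k\ge1}\mathbb C^{d_k}\otimes C_k
\end{equation}
and there are full rank states $\omega_k$ on $C_k$, such that the fixed operators of $\Phi$ are exactly $\bigoplus_kZ_k\otimes\omega_k$, with arbitrary $d_k\times d_k$ matrices $Z_k$. Moreover, every Kraus operator of $\Phi$ maps block $k\ge1$ into itself and acts there as the identity on $\mathbb C^{d_k}$.

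The fixed states with given weights $p_k=\Tr Z_k$ occupy a volume proportional to $\prod_kp_k^{d_k^2-1}$. This is a Dirichlet distribution, for which $p_k$ has mean $d_k^2/\nu$, with $\nu=\sum_kd_k^2$. By unitary invariance the mean of $Z_k$ is proportional to the identity. The centroid is therefore
\begin{equation}
\tau_\Phi=\bigoplus_k\frac{d_k^2}{\nu}\;\frac{I}{d_k}\otimes\omega_k.
\label{centroid}
\end{equation}

\subsection{Closing the equivalent circuit}

The equivalent circuit depends on the cut because its chain has a beginning, where a state must be inserted. Suppose that we instead close a chain of $n$ copies into a ring, using the path integral boundary condition. Writing $V=\sum_i|i\rangle\otimes K_i$, the outputs are then in the unnormalised state
\begin{equation}
\sum_{i_1,\dots,i_n}\Tr(K_{i_n}\cdots K_{i_1})\,|i_1\cdots i_n\rangle,
\end{equation}
which is a periodic matrix product state \cite{fnw}. Let $\Omega_n$ be its reduced operator on the first copy of $B$. For $0<z<1$ we define a model by summing over the number of windings,
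\begin{equation}
T_z(V)=\frac{\sum_{n\ge1}z^{n-1}\Omega_n}{\sum_{n\ge1}z^{n-1}\Tr\,\Omega_n}.
\label{Tz}
\end{equation}

\noindent
{\bf Result 3.} {\it Each $T_z$ is defined on all circuits and satisfies P1 and P2. As $z\to0$ it tends to the path integral model wherever that is defined. As $z\to1$ it tends, on every circuit, to the centroid model.}
\medskip

Let $\Phi_X(\rho)=\Tr_B[XV\rho V^\dagger]$, and let $\tr$ denote the trace of a linear map on the space of operators. The map $\rho\mapsto K\rho K'^\dagger$ has trace $\Tr K\,(\Tr K')^*$, and so
\begin{equation}
\Tr[X\Omega_n]=\tr(\Phi_X\Phi^{n-1}).
\label{ring}
\end{equation}
The powers of $\Phi$ are bounded, so both series in Eq.~\ref{Tz} converge. The numbers $\Tr\,\Omega_n=\tr\,\Phi^n$ are non-negative. They cannot all vanish, since $\Phi$ has the eigenvalue $1$ and so is not nilpotent. Thus $T_z$ is always defined. P1 is immediate from Eq.~\ref{ring}. For $X$ on $B_1$, define $\Lambda_X$ from $V_1$ in the same way as $\Phi_X$. Then P2 follows from
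\begin{equation}
\tr\big[\Gamma\Lambda_X(\Gamma\Lambda)^{n-1}\big]=\tr\big[\Lambda_X\Gamma(\Lambda\Gamma)^{n-1}\big].
\end{equation}
The limit $z\to0$ retains only $\Omega_1$, the path integral.

As $z\to1$, the average $(1-z)\sum_nz^{n-1}\Phi^{n-1}$ tends to $\mathcal P$. Hence
\begin{equation}
\Tr[XT_z(V)]\to\tr(\Phi_X\mathcal P)/\nu,
\end{equation}
where we have used $\tr\,\mathcal P=\nu$. On block $k$ the map $\Phi_X$ acts only on $C_k$, and $\mathcal P$ replaces the state of $C_k$ by $\omega_k$. So $\mathcal P\Phi_X$ multiplies every $Z_k\otimes\omega_k$ by the number
\begin{equation}
\xi_k=\Tr\big[V^\dagger XV\,(I/d_k\otimes\omega_k)\big].
\end{equation}
These operators form a space of dimension $d_k^2$, so $\tr(\Phi_X\mathcal P)=\sum_kd_k^2\xi_k$. Comparison with Eq.~\ref{centroid} proves Result 3.

The two standard approaches are thus the end points of a single family. The intermediate models also show that P3 cannot be dropped from Result 1. Let Bob's half of the Bell pair control a bit flip on a travelling qubit. Then $\Phi$ is a projection of rank two, and for $X=\sigma_z$ on Alice's qubit $\Phi_X=\mathrm{id}-\Phi$. Eq.~\ref{ring} gives $\langle\sigma_z\rangle=1-z$, whereas Deutsch's model gives zero. Nor can P2 be dropped. The rule that always inserts the maximally mixed state for the traveller satisfies P1 and P3, and plainly violates Eq.~\ref{D}.

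\subsection{Entanglement and the past}

Deutsch's model destroys entanglement even when a qubit simply passes through the wormhole without meeting itself \cite{prm}. One might hope for a model that keeps the entanglement and still protects the past. Given P1 there is none, and we can find the exact trade-off.

Let Bob swap his half of $|\beta\rangle$ with a travelling qubit, so that his qubit makes one trip through the wormhole and is returned. If the traveller had a state $\rho$, the output would be $I/2\otimes\rho$. The projector $\Pi=|\beta\rangle\langle\beta|$ therefore pulls back to $I/4$. Applying Eq.~\ref{bell} to $X=\Pi-I/4$, which has norm $3/4$, gives
\begin{equation}
\langle\beta|T|\beta\rangle\le\frac{1+3\delta}4.
\label{fid}
\end{equation}
Any model obeying P1 that exceeds the fidelity $1/2$ available to separable states must thus have $\delta>1/3$.

The bound cannot be improved, even with P2. For this circuit $\Omega_1=\Pi$ and $\Omega_n=I/4$ for $n\ge2$, so $T_z=(1-z)\Pi+zI/4$. Mix $T_z$, with weight $\lambda$, into the centroid model. The mixture satisfies P1 and P2 and has $\delta\le\lambda$. Its fidelity is $[1+3\lambda(1-z)]/4$, which approaches $(1+3\lambda)/4$ as $z\to0$.

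The same circuit shows why P2 could not have been imposed on the joint output of the two devices. Take $D$ to be one dimensional. Let $V_1$ hand the traveller to the outside, and let $V_2$ prepare a Bell pair and send one half on. Then $V_2V_1$ is the circuit above, and P1 and P3 give fidelity $1/4$. But $V_1V_2$ has a trivial traveller, and the same postulates give fidelity $1$.

Other striking features of Deutsch's model are equally unavoidable. The circuits that distinguish non-orthogonal states \cite{bhw} and solve PSPACE problems efficiently \cite{aw} succeed for every solution of Eq.~\ref{D}. By Result 1 they succeed, on each definite input, in every model that satisfies the three postulates.

\section{Conclusion}

We have seen that the Bell test with which Ralph and Downes separated two models of time travel is enough, together with two conditions that both models share on circuits with a unique answer, to single out Deutsch's consistency condition from all possible rules. The traveller's density operator, its lack of initial correlation with the outside, and its matching around the curve all emerge as a representation of the model's predictions. The only remaining freedom is a choice of fixed point obeying Eq.~\ref{main2}. The two usual choices fail this requirement, while the centroid meets it.

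The result is conditional on its postulates, and has no bearing on whether CTCs exist. A model can escape it by inspecting how a circuit is wired, by giving physical meaning to the position of the cut, or by refusing some circuits. We have also considered only a single definite preparation, so the debate over classically random inputs \cite{blss,rm} is not settled here.

Several questions remain. We have not shown that the factor $\eta^{-2}$ in Eq.~\ref{robust} is optimal, and we do not claim that the centroid is the only admissible choice of fixed point. It would be interesting to know whether some further physical requirement selects it. Finally, our proof uses finite dimensions both to apply the law of large numbers and to obtain a fixed state. Extending it to quantum fields would show whether causality constrains field theories on time machine space-times as tightly as it does circuits.

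\end{document}
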